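\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GLn}{\mathrm{GL}_n(\mathbb{F}_q)}
\newcommand{\Mat}[1]{\mathrm{M}_{#1}(\mathbb{F}_q)}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\numberwithin{equation}{section}

\title{Sharp total variation bounds for linear functionals on the general linear group over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be a uniformly random element of $\GLn$. How far from uniform can the joint law of $k$ linearly independent linear functionals of $g$ be? We determine the largest possible total variation distance up to absolute constants, for all $n$, $k$ and $q$. This solves a problem of Gorodetsky. For fixed $q$ the answer has order $q^{\sqrt{k}-n}$. For growing $q$, square submatrices give the right order except when $k$ is one or two below a perfect square.

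The proof bounds the Wiener norm of the set of rank-one matrices in a linear space, using a vertex cover argument and a random projection. One of the extremal examples comes from counting points on elliptic curves.
\end{abstract}

\section{Introduction}
Write $\Mat{n}$ for the space of $n\times n$ matrices over the finite field $\FF_q$. Throughout, $g$ is uniformly distributed on $\GLn$, and $U_1,U_2,\ldots$ are independent and uniform on $\FF_q$. For $1\le k\le n^2$ we study
\begin{equation}\label{eq:defA}
A_{n,k,q}:=\max_{L_1,\ldots,L_k} d_{\TV}\big((L_i(g))_{i=1}^k,(U_i)_{i=1}^k\big),
\end{equation}
where $d_{\TV}$ is total variation distance and $L_1,\ldots,L_k\colon\Mat{n}\to\FF_q$ range over linearly independent linear functionals. Gorodetsky \cite[Theorem~1.2]{Gor} proved $A_{n,k,q}\ll q^{k/2-n}$, and asked for the order of magnitude of $A_{n,k,q}$ \cite[Problem~1]{Gor}. Implied constants below do not depend on any parameter, unless a subscript says otherwise.

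\subsection{General results}
For $k\ge1$ define
\[
e(k):=\lfloor\sqrt{k}\rfloor-1+\begin{cases}1&\text{if $k+1$ is a square},\\ \frac12&\text{if $k+2$ is a square and $k>2$},\\ 0&\text{otherwise.}\end{cases}
\]
\begin{thm}\label{thm:main}
For every prime power $q$ and all $1\le k\le n^2$,
\[ A_{n,k,q}\asymp q^{e(k)-n}.\]
\end{thm}
The function $e$ is nondecreasing and satisfies $\sqrt{k}-2<e(k)<\sqrt{k}$ and $e(n^2)=n-1$. This gives the following simpler statement.
\begin{cor}
We have $A_{n,k,q}\asymp_q q^{\sqrt{k}-n}$. When all three parameters vary, $A_{n,k,q}\to0$ if and only if $(n+1-\sqrt{k})\log q\to\infty$.
\end{cor}
Theorem~\ref{thm:main} also counts invertible matrices whose functionals lie in prescribed sets.
\begin{cor}\label{cor:sets}
For linearly independent functionals $L_1,\ldots,L_k$ and arbitrary sets $I_1,\ldots,I_k\subseteq\FF_q$,
\[ \PP(L_i(g)\in I_i\text{ for all }i)=\prod_{i=1}^k\frac{|I_i|}{q}+O(q^{e(k)-n}).\]
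\end{cor}
For prime $q$ and intervals $I_i$ of length $h_i<q$, the error term given by \cite[Theorem~1.3]{Gor} is $q^{-n}\prod_i\min\{\sqrt{h_i},\log h_i+3\}$. If every $h_i\ge2$, the one in Corollary~\ref{cor:sets} is smaller once $k\ge4(\log_2q)^2$.

\subsection{Rank-one matrices in a linear space}
Let $\psi$ be a nontrivial additive character of $\FF_q$ and put $\langle A,X\rangle:=\sum_{i,j}A_{i,j}X_{i,j}$. For a subspace $V\subseteq\Mat{n}$ let
\[ N(V):=\EE_{X\in\Mat{n}}\Big|\sum_{A\in V:\ \rank(A)=1}\psi(\langle A,X\rangle)\Big|.\]
This is the Wiener norm of the set of rank-one matrices in $V$. Most of our work goes into the next theorem.
\begin{thm}\label{thm:wiener}
If $V\subseteq\Mat{n}$ has dimension $k\ge1$, then $N(V)\ll q^{e(k)}$.
\end{thm}

\subsection{Past works}
\subsubsection{Upper bounds}
The best earlier bounds that we know of are those of \cite[Theorems~4.2 and 4.3]{Gor}:
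\[ A_{n,k,q}\ll q^{\frac{k-1}{2}-n}\quad(k\le n),\qquad A_{n,k,q}\ll q^{\frac{\lfloor k/n\rfloor-n-1}{2}}\quad(n\le k\le n^2).\]
For $n\le k=o(n^2)$ they give $q^{-n/2+o(n)}$, while the truth is $q^{-n+o(n)}$. For $k=\alpha n^2$ they give the exponent $-(1-\alpha)n/2+O(1)$, while the true exponent is $-(1-\sqrt\alpha)n+O(1)$.

These bounds combine Hodges' exponential sum \cite{Hodges}, the Cauchy--Schwarz inequality, and estimates for the number of matrices of each rank in a linear space, such as Schaathun's \cite{Schaathun}. Better estimates of this kind cannot by themselves give Theorem~\ref{thm:main}. For instance, when $k\le n$ a $k$-dimensional space may contain $q^k-1$ matrices of rank one. We keep the approach of \cite{Gor} for ranks at least $2$, and treat rank $1$ differently.

The Fourier transform of the set of invertible matrices is also used in communication complexity; see Li, Sun, Wang and Woodruff \cite{LSWW} and Sherstov and Storozhenko \cite{SS}.

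\subsubsection{Lower bounds}
For the entries of an $m_1\times m_2$ submatrix, the distance in \eqref{eq:defA} has order $q^{\min\{m_1,m_2\}-1-n}$ \cite[Theorem~1.8]{Gor}. Hence $A_{n,k,q}\gg q^{\lfloor\sqrt k\rfloor-1-n}$. Theorem~\ref{thm:main} shows that this is sharp outside two families. It misses a factor $q$ for $k=3,8,15,\ldots$, and a factor $q^{1/2}$ for $k=7,14,23,\ldots$. The examples responsible for these factors are given in \S\ref{sec:lower}.

\subsection{Comparison with random matrix theory}
A rescaled $m_1\times m_2$ block of a Haar orthogonal matrix is asymptotically Gaussian in total variation when $m_1m_2=o(n)$, and this range is optimal \cite{JiangMa,Stewart}. Chatterjee and Meckes \cite{CM} obtained the range $k=o(n)$, in Wasserstein distance, for $k$ general orthogonal functionals. In that setting a single row already attains the threshold. Over $\FF_q$ a single row is at distance $q^{-n}$ from uniform, and the worst case is attained, up to a constant, by square or nearly square systems of functionals.

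\section{Strategy}
Write $L_i(g)=\langle A_i,g\rangle$ and let $V$ be the span of $A_1,\ldots,A_k$. Orthogonal complements of matrix spaces refer to $\langle\cdot,\cdot\rangle$. Hodges' formula (\cite[Theorem~7]{Hodges}, see also \cite[Theorem~2.1]{LiHu}) states that if $\rank(A)=r$ then
\[ \EE\,\psi(\langle A,g\rangle)=\gamma_r:=(-1)^r\prod_{i=n-r+1}^n(q^i-1)^{-1}.\]
In particular $|\gamma_r|\ll q^{-nr+\binom r2}$. If $X$ is uniform on $\Mat{n}$ then $(L_i(X))_{i=1}^k$ is uniform on $\FF_q^k$, so Fourier inversion gives
\begin{equation}\label{eq:fourier}
2d_{\TV}\big((L_i(g))_{i=1}^k,(U_i)_{i=1}^k\big)=\EE_X\Big|\sum_{0\ne A\in V}\gamma_{\rank(A)}\psi(\langle A,X\rangle)\Big|.
\end{equation}
We first dispose of the matrices of rank at least $2$.

\begin{lem}\label{lem:reduce}
The left-hand side of \eqref{eq:fourier} equals $N(V)/(q^n-1)+O(q^{e(k)-n})$.
\end{lem}
\begin{proof}
Let $f(r)$ be the number of matrices of rank $r$ in $V$. Put $s=\lfloor\sqrt{k+1}\rfloor$, so that $e(k)\ge s-1$ and $k\le(s+1)^2-2$. By Cauchy--Schwarz and Parseval it suffices to show
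\[ T:=\sum_{r\ge2}\gamma_r^2f(r)\ll q^{2(s-1-n)}.\]
By \cite[Proposition~4.7]{Gor}, every $k$-dimensional $V\subseteq\Mat{n}$ satisfies $f(r)\le\binom nr_q q^{rk/n}\ll q^{r(n-r)+rk/n}$. Therefore
\[ T\ll\sum_{r\ge2}q^{-r(n+1-k/n)}\ll q^{2(k/n-1-n)}.\]
If $n\le s$ or $n\ge s+2$, then $k/n\le s$ and we are done.

If $n=s+1$, then $V$ has codimension $c\ge2$. For independent uniform $P,Q\in\Mat{n\times r}$, orthogonality of characters gives
\[ \PP(PQ^T\in V)=q^{-c}\sum_{B\in V^\perp}q^{-r\,\rank(B)}\le q^{-c}+q^{-r}.\]
A matrix of rank $r$ has $|\mathrm{GL}_r(\FF_q)|\gg q^{r^2}$ representations as $PQ^T$. So $f(r)\ll q^{2nr-r^2-2}$ for $r\ge2$, and $T\ll\sum_{r\ge2}q^{-r-2}\ll q^{-4}=q^{2(s-1-n)}$.
\end{proof}

For a subset $S$ of a finite-dimensional $\FF_q$-space, put $\|S\|:=\EE_\lambda|\sum_{A\in S}\psi(\lambda(A))|$, where $\lambda$ is a uniformly random linear functional. Thus $N(V)=\|\{A\in V:\rank(A)=1\}\|$. This quantity is preserved by injective linear maps and is subadditive on disjoint unions. For subspaces $W'\subseteq W$ we have
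\begin{equation}\label{eq:norm}
\|S\|\le|S|^{1/2},\qquad \|W\setminus W'\|\le2,\qquad \|S\cap W\|\le\|S\|.
\end{equation}
The first inequality follows from Parseval. The second holds because a subspace has norm $1$, and the third because $\mathbf 1_W$ is an average of characters.

A \emph{point} is a one-dimensional subspace $[x]$ of $\FF_q^n$. A $d$-dimensional subspace contains $\pi_d:=(q^d-1)/(q-1)$ points, and $q^{d-1}\le\pi_d\le2q^{d-1}$ for $d\ge1$. We associate to $V$ a bipartite graph on two copies of the set of points, whose \emph{edges} are the pairs $([x],[y])$ with $xy^T\in V$. Each edge represents $q-1$ matrices of rank one. The neighbourhoods of $[x]$ and $[y]$ consist of the points of the subspaces
\[ Y_x:=\{y:xy^T\in V\},\qquad X_y:=\{x:xy^T\in V\}.\]
Because these are subspaces, the edges at one vertex contribute $O(1)$ to $N(V)$, however many there are.

\begin{lem}\label{lem:cover}
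Let $V\subseteq\Mat{n}$ and $H\subseteq\FF_q^n$ be subspaces.
\begin{enumerate}
\item[(a)] Let $\cY$ be a set of points. If at most $t$ edges $([x],[y])$ have both $x\notin H$ and $[y]\notin\cY$, then
\[ N(V)\le2\pi_{\dim H}+2|\cY|+\sqrt{qt}.\]
\item[(b)] Let $V_H$ be the space of matrices in $V$ whose columns lie in $H$. Then $N(V)\le N(V_H)+2\pi_{\dim(V/V_H)}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), partition the rank-one matrices in $V$ into the sets $\{xy^T:y\in Y_x\setminus\{0\}\}$ for $[x]\subseteq H$, the sets $\{xy^T:x\in X_y\setminus H\}$ for $[y]\in\cY$, and at most $qt$ remaining matrices. Now apply \eqref{eq:norm}.

For (b), the rank-one matrices in $V\setminus V_H$ are partitioned into the sets $\{xy^T:x\in X_y\setminus H\}$, each of norm at most $2$. The quotient $V/V_H$ embeds in $(\FF_q^n/H)\otimes\FF_q^n$. If $x\notin H$, the image of $xy^T$ is a nonzero pure tensor, whose span determines $[y]$. So at most $\pi_{\dim(V/V_H)}$ of these sets are nonempty.
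\end{proof}

If no cheap cover as in (a) exists, we will find a large subgraph with small degrees. The next lemma projects such a subgraph to $\FF_q^m\times\FF_q^m$ while keeping it spread out. Its proof is the collision argument of the leftover hash lemma \cite{ILL}, applied to both coordinates.

\begin{lem}\label{lem:hash}
Let $m\ge3$, $c\in\{2,3\}$ and $K>0$. Let $E$ be a set of at least $Kq^{2m-2-c}$ edges, with each vertex in at most $\pi_{m+1-c}$ of them. Choose $(x,y)$ uniformly among the pairs of nonzero vectors with $([x],[y])\in E$. There exist $P,Q\in\Mat{m\times n}$ such that
\begin{equation}\label{eq:hash1}
\PP((Px,Qy)\in Z)\le Cq^{-c}+5\sqrt{C/K}
\end{equation}
for every $C>0$ and every $Z\subseteq\FF_q^m\times\FF_q^m$ with $|Z|\le Cq^{2m-c}$, and such that
\begin{equation}\label{eq:hash2}
\max\{\PP(Px\in H),\ \PP(Qy\in H)\}\le q^{-1}+4/\sqrt K
\end{equation}
for every hyperplane $H\subseteq\FF_q^m$.
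\end{lem}
\begin{proof}
Let $(x',y')$ be an independent copy of $(x,y)$. Each of $\PP(x=x')$ and $\PP(y=y')$ is at most $\pi_{m+1-c}/((q-1)|E|)\le4q^{1-m}/K$. Also $\PP(x=x',y=y')=1/((q-1)^2|E|)\le4q^{c-2m}/K$.

Given $P$ and $Q$, let $\nu$ be the law of $(Px,Qy)$, with marginals $\nu_1,\nu_2$. Put
\[ D_0:=\sum_{u,v\in\FF_q^m}(\nu(u,v)-q^{-2m})^2,\qquad D_i:=\sum_{u\in\FF_q^m}(\nu_i(u)-q^{-m})^2\quad(i=1,2).\]
Then $D_0=\PP(Px=Px',Qy=Qy')-q^{-2m}$, and similarly for $D_1$ and $D_2$. Now take $P,Q$ independent and uniform. Two distinct vectors have the same image with probability $q^{-m}$, so
\[ \EE D_0\le\frac{4q^{c-2m}}K+2q^{-m}\frac{4q^{1-m}}K\le\frac{8q^{c-2m}}K,\qquad \EE D_1,\ \EE D_2\le\frac{4q^{1-m}}K.\]
Divide each $D_i$ by the bound on its mean. The sum of the three ratios is at most $3$ for some $P,Q$. For this choice $D_0\le24q^{c-2m}/K$ and $D_1,D_2\le12q^{1-m}/K$. By Cauchy--Schwarz, $\nu(Z)\le|Z|q^{-2m}+\sqrt{|Z|D_0}$ and $\nu_i(H)\le q^{-1}+\sqrt{q^{m-1}D_i}$.
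\end{proof}

\subsection{Spaces of bilinear forms}
If $\dim V\le m^2-c$, the projected edges are common zeros of $c$ independent bilinear forms. We therefore need to understand the sets
\[ Z(\cB):=\{(x,y)\in\FF_q^m\times\FF_q^m: x^TBy=0\text{ for all }B\in\cB\}=\{(x,y):xy^T\in\cB^\perp\}\]
for subspaces $\cB\subseteq\Mat{m}$ of dimension $2$ or $3$. Let $m\ge3$, and let $E_{i,j}$ denote the matrix units. Let $\cA\subseteq\Mat{m}$ be the span of $E_{i,j}-E_{j,i}$ for $1\le i<j\le3$. Then $V_0:=\cA^\perp$ consists of the matrices whose top-left $3\times3$ block is symmetric.

\begin{lem}\label{lem:forms}
Let $q\ge4$, $m\ge3$, and let $\cB\subseteq\Mat{m}$ have dimension $c\in\{2,3\}$. At least one of the following holds.
\begin{enumerate}
\item[(i)] There are hyperplanes $H_1,H_2\subseteq\FF_q^m$ such that at most $5q^{2m-c}$ pairs $(x,y)\in Z(\cB)$ have both $x\notin H_1$ and $y\notin H_2$.
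\item[(ii)] $c=3$ and $\cB=G_1^T\cA G_2$ for some $G_1,G_2\in\mathrm{GL}_m(\FF_q)$.
\end{enumerate}
\end{lem}
Alternative (i) will contradict Lemma~\ref{lem:hash}. Alternative (ii) can really occur, and we handle it with the following two properties of $V_0$.
\begin{lem}\label{lem:sym}
Let $m\ge3$.
\begin{enumerate}
\item[(a)] Let $\Theta$ be a polynomial of degree at most $2$ on $V_0$ that is nonzero at some rank-one matrix. Then at most $16q^{2m-3}$ pairs $(x,y)\in Z(\cA)$ satisfy $\Theta(xy^T)=0$.
\item[(b)] $N(V_0)\ll q^{m-2}$.
\end{enumerate}
\end{lem}

\section{Proofs}
\subsection{Proof of Theorem~\ref{thm:main}}
The upper bound follows from Lemma~\ref{lem:reduce} and Theorem~\ref{thm:wiener}. The lower bound is proved in \S\ref{sec:lower}.

\subsection{Proof of Theorem~\ref{thm:wiener}}
Suppose first that $k\le2$. If every nonzero element of $V$ has rank one, then $N(V)\le2$ by \eqref{eq:norm}. Otherwise some $2\times2$ minor is a nonzero quadratic form on $V$. It vanishes on at most two one-dimensional subspaces, so $N(V)\le4$.

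For $k\ge3$ let $m=\lfloor\sqrt{k+1}\rfloor+1\ge3$. Then $k\le m^2-2$, with $e(k)=m-\frac32$ in the case of equality and $e(k)=m-2$ otherwise. It thus suffices to prove, for $m\ge3$ and $c\in\{2,3\}$, that
\begin{equation}\label{eq:goal}
\dim V\le m^2-c\quad\Longrightarrow\quad N(V)\ll q^{m-\frac{c+1}2}.
\end{equation}
For $q\le3$ the case $c=3$ follows from the case $c=2$. So we assume $q\ge4$ whenever $c=3$.

Let $H$ be the span of the nonzero vectors $x$ with $\dim Y_x\ge m+2-c$, and choose a basis $(x_i)$ of $H$ among these vectors. The subspaces $\{x_iy^T:y\in Y_{x_i}\}$ of $V_H$ are linearly independent, so
\begin{equation}\label{eq:heavy}
(m+2-c)\dim H\le\dim V_H\le m^2-c.
\end{equation}
It follows that either $\dim H\le m-1$, or $c=3$ and $\dim H=m$.

\subsubsection*{The case $\dim H\le m-1$}
Put $\Delta=\pi_{m+1-c}\ge q^{m-c}$ and $K=10^6$. Let $\Gamma$ be the graph formed by the edges $([x],[y])$ with $x\notin H$. Every $[x]$ has degree at most $\Delta$ in $\Gamma$. Let $\cY$ be the set of $[y]$ whose degree in $\Gamma$ exceeds $\Delta$. Form $E$ from $\Gamma$ by keeping exactly $\Delta$ edges at each $[y]\in\cY$, and all edges at each $[y]\notin\cY$. All degrees in $E$ are at most $\Delta$.

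If $|E|<Kq^{2m-2-c}$, then $|\cY|\le|E|/\Delta\le Kq^{m-2}$. Lemma~\ref{lem:cover}(a) with $t=|E|$ then gives \eqref{eq:goal}.

Now suppose $|E|\ge Kq^{2m-2-c}$. Take $(x,y)$, $P$ and $Q$ from Lemma~\ref{lem:hash}, and define
\[ \phi\colon V\to\Mat{m},\qquad\phi(A)=PAQ^T.\]
Since $\dim V\le m^2-c$, there is a $c$-dimensional space $\cB\subseteq\phi(V)^\perp$. As $(Px)(Qy)^T=\phi(xy^T)$, we have
\begin{equation}\label{eq:always}
\PP((Px,Qy)\in Z(\cB))=1.
\end{equation}
A nonzero bilinear form vanishes on at most a proportion $2q^{-1}-q^{-2}\le\frac34$ of all pairs. If $q\le3$, then $c=2$, and \eqref{eq:hash1} with $C=\frac34q^2<7$ bounds the probability in \eqref{eq:always} by $\frac34+5\sqrt{7/K}<1$. Hence $q\ge4$. If $\cB$ satisfies Lemma~\ref{lem:forms}(i), then \eqref{eq:hash1} and \eqref{eq:hash2} bound the same probability by
\[ \frac2q+\frac8{\sqrt K}+\frac5{q^c}+5\sqrt{\frac5K}<1.\]
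Hence $c=3$ and $\cB=G_1^T\cA G_2$. Replacing $P,Q$ by $G_1P,G_2Q$ preserves \eqref{eq:hash1}, so we may assume that $\cB=\cA$ and $\phi(V)\subseteq V_0$.

By \eqref{eq:hash1}, the pair $(Px,Qy)$ lies in a given set of size at most $16q^{2m-3}$ with probability at most $\frac14+20/\sqrt K<1$. Lemma~\ref{lem:sym}(a) therefore implies the following.
\begin{itemize}
\item[$(*)$] If a polynomial of degree at most $2$ on $V_0$ vanishes at $\phi(A)$ for every rank-one $A\in V$, then it vanishes at every rank-one matrix in $V_0$.
\end{itemize}
The space $V_0$ is spanned by rank-one matrices, namely the $E_{i,j}$ with $\max\{i,j\}>3$ and the $zz^T$ with $z$ supported on the first three coordinates. Applying $(*)$ to linear forms shows that $\phi(V)=V_0$. Since $\dim V\le m^2-3=\dim V_0$, the map $\phi\colon V\to V_0$ is an isomorphism.

Next apply $(*)$ to the $2\times2$ minors of $\phi^{-1}(\cdot)$. This shows that $\phi^{-1}$ maps rank-one matrices to rank-one matrices. So does $\phi$, because it is injective and does not increase rank. Thus $N(V)=N(V_0)$, and \eqref{eq:goal} follows from Lemma~\ref{lem:sym}(b).

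\subsubsection*{The case $c=3$ and $\dim H=m$}
By \eqref{eq:heavy}, $\dim(V/V_H)\le m^2-3-m(m-1)=m-3$. Lemma~\ref{lem:cover}(b) gives $N(V)\le N(V_H)+O(q^{m-4})$.

Now consider the transposed space $V'=\{A^T:A\in V_H\}$. It has $N(V')=N(V_H)$ and dimension at most $m^2-3$, and the rows of its elements lie in $H$. If $V'$ falls under the previous case, we are done. Otherwise the same reduction gives $N(V')\le N(V'_{H'})+O(q^{m-4})$ for a subspace $H'$ of dimension $m$.

Choosing bases of $H$ and $H'$ identifies $V'_{H'}$ with a subspace $W\subseteq\Mat{m}$ of codimension at least $3$, and this identification preserves rank. Take a $3$-dimensional space $\cB\subseteq W^\perp$. By \eqref{eq:norm}, $N(W)\le N(\cB^\perp)$. If $\cB$ satisfies Lemma~\ref{lem:forms}(i), we apply Lemma~\ref{lem:cover}(a) to $\cB^\perp$, with the subspace $H_1$, with $\cY$ the set of points of $H_2$, and with $t=5q^{2m-3}/(q-1)^2$. This gives $N(\cB^\perp)\ll q^{m-2}$. If $\cB$ satisfies Lemma~\ref{lem:forms}(ii), then $N(\cB^\perp)=N(V_0)\ll q^{m-2}$. This proves \eqref{eq:goal}.

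\subsection{Proof of Lemma~\ref{lem:forms}}
If $\cB$ contains a rank-one matrix $uv^T$, then every $(x,y)\in Z(\cB)$ has $x^Tu=0$ or $v^Ty=0$, and (i) holds. Assume there is no such matrix. By orthogonality of characters,
\[ |Z(\cB)|=q^{2m-c}\sum_{B\in\cB}q^{-\rank(B)}.\]
If $c=2$, the sum is at most $2$. If $c=3$ and $\cB$ has an element of rank at least $3$, then some $3\times3$ minor is a nonzero cubic form on $\cB$. By the Schwartz--Zippel lemma at most $3q^2$ elements of $\cB$ have rank $2$, so the sum is at most $1+3+1$. In both situations (i) holds with any $H_1,H_2$.

It remains to treat the case where $c=3$ and all nonzero elements of $\cB$ have rank $2$. We use Atkinson's classification of spaces of matrices of rank at most $2$, valid over any field with more than two elements (\cite{Atkinson}, see also \cite[\S1]{dSP}). It says that either $\cB$ is as in (ii), or, possibly after transposing, $\cB$ lies in one of the spaces
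\[ \{u_1w_1^T+u_2w_2^T:w_1,w_2\in\FF_q^m\},\qquad\{u_1w_1^T+w_2u_2^T:w_1,w_2\in\FF_q^m\}\]
for some fixed nonzero $u_1,u_2$. In the latter case, suppose that $x^Tu_1\ne0$ and $x^TB=0$ for some $B\in\cB$. Then $w_1$ is a multiple of $w_2$ in the first space, and a multiple of $u_2$ in the second. Either way $\rank(B)\le1$, so $B=0$. Hence for each $x$ with $x^Tu_1\ne0$ there are exactly $q^{m-3}$ vectors $y$ with $(x,y)\in Z(\cB)$. This gives (i), which is symmetric under transposition.

\subsection{Proof of Lemma~\ref{lem:sym}}
Write $x=(x',x'')$ and $y=(y',y'')$ with $x',y'\in\FF_q^3$. A pair lies in $Z(\cA)$ exactly when $x'$ and $y'$ are linearly dependent. So the map
\[ \FF_q\times\FF_q\times\FF_q^3\times\FF_q^{m-3}\times\FF_q^{m-3}\to Z(\cA),\qquad(s,t,z,x'',y'')\mapsto((sz,x''),(tz,y''))\]
is onto, and each fibre has at least $q-1$ elements. In particular $|Z(\cA)|\ll q^{2m-2}$.

Under this map $\Theta(xy^T)$ becomes a nonzero polynomial of degree at most $8$ in $2m-1$ variables. It has at most $8q^{2m-2}$ zeros by the Schwartz--Zippel lemma. Dividing by $q-1$ proves (a).

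For (b), let $F(X)$ be the sum of $\psi(\langle A,X\rangle)$ over the rank-one matrices $A\in V_0$, where $X$ is uniform on $\Mat{m}$. By Parseval,
\begin{equation}\label{eq:FL2}
\EE|F|^2\le|Z(\cA)|/(q-1)\ll q^{2m-3}.
\end{equation}
Separating the pairs with $x=0$ or $y=0$, we have
\begin{equation}\label{eq:Fpairs}
2q^m-1+(q-1)F(X)=\sum_{(x,y)\in Z(\cA)}\psi(x^TXy).
\end{equation}
Write $X=\left(\begin{smallmatrix}X_1&X_2\\X_3&X_4\end{smallmatrix}\right)$ with $X_1\in\Mat{3}$. With probability $1-O(1/q)$ the block $X_4$ is invertible (an empty block counts as invertible). Conditionally on this, $Y=X_1-X_2X_4^{-1}X_3$ is uniform on $\Mat{3}$. Summing over $x''$ forces $y''=-X_4^{-1}X_3y'$, so the right-hand side of \eqref{eq:Fpairs} equals
\[ q^{m-3}\sum_{x',y'\text{ dependent}}\psi(x'^TYy')=q^{m-3}\big(q^3+q\,|\{x'\ne0:x'^TYx'=0\}|\big).\]
The ternary quadratic form $x'^TYx'$ is uniformly distributed. In every characteristic it defines a smooth conic unless its half-discriminant vanishes, and the half-discriminant is a nonzero cubic polynomial in the coefficients. A smooth conic has $q+1$ points over $\FF_q$. (See \cite[Chapter~7]{Hirschfeld} for both facts.) Thus, outside an event of probability $O(1/q)$, the form has $q^2-1$ nontrivial zeros, and \eqref{eq:Fpairs} gives $F(X)=-\pi_{m-2}$. On the exceptional event we use Cauchy--Schwarz and \eqref{eq:FL2}. Altogether
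\[ N(V_0)=\EE|F|\ll q^{m-3}+q^{-\frac12}q^{m-\frac32}\ll q^{m-2}.\]

\section{Lower bounds}\label{sec:lower}
\begin{prop}\label{prop:one}
For $2\le m\le n$ we have $A_{n,m^2-1,q}\gg q^{m-1-n}$.
\end{prop}
\begin{prop}\label{prop:two}
For $3\le m\le n$ we have $A_{n,m^2-2,q}\gg q^{m-\frac32-n}$.
\end{prop}
These imply the lower bound in Theorem~\ref{thm:main}. Indeed, $A_{n,k,q}$ is nondecreasing in $k$, because adding a functional cannot decrease the distance. For $k\le2$ it is enough to note that
\[ \frac1q-\PP(g_{1,1}=0)=\frac{q-1}{q(q^n-1)}\gg q^{-n}.\]
For $k\ge3$ we use Proposition~\ref{prop:two} if $k+2$ is a square, and Proposition~\ref{prop:one} with $m=\lfloor\sqrt{k+1}\rfloor$ otherwise. In both cases $k\le n^2$ forces $m\le n$.

In both examples the functionals reveal an $m\times m$ block of $g$ modulo a small subspace. Let $\cB\subseteq\Mat{b}$ be a subspace. For $Y\in\Mat{b}$ put
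\[ z(Y):=|\{B\in\cB:\det(Y+B)=0\}|,\]
and call $Y$ \emph{admissible} if $\rank(Y+B)\ge b-1$ for all $B\in\cB$.

\begin{lem}\label{lem:lower}
Let $2\le b\le m\le n$ and $\dim\cB=c\le2$. Let $Y$ be uniform on $\Mat{b}$, let $z_0$ be real, and let $\delta,\eta>0$. Suppose that each of the events
\[ \{Y\text{ is admissible and }z(Y)\le z_0\},\qquad\{Y\text{ is admissible and }z(Y)\ge z_0+\delta\}\]
has probability at least $\eta$. Then $A_{n,m^2-c,q}\gg\eta\delta q^{m-c-n}$.
\end{lem}
\begin{proof}
Let $g'$ be the top-left $m\times m$ block of $g$. The first $m$ columns of $g$ form a uniformly random $n\times m$ matrix of rank $m$. Hence $q^{m^2}\PP(g'=X)=\kappa\,p(X)$, where $\kappa\ge1$ does not depend on $X$, and $p(X)$ is the probability that appending $n-m$ uniform rows to $X$ gives rank $m$ (cf.\ \cite[Lemma~1.7]{Gor}). We have $p(X)=1$ if $\rank(X)=m$, and $p(X)=1-q^{m-n}$ if $\rank(X)=m-1$.

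Embed $\cB$ in the top-left corner of $\Mat{m}$, and take $m^2-c$ functionals that determine $g'$ modulo $\cB$. Their total variation distance from uniform is $\frac12\EE|D(X)-1|$, where $X$ is uniform on $\Mat{m}$ and
\[ D(X):=\kappa q^{-c}\sum_{B\in\cB}p(X+B).\]
Write $X=\left(\begin{smallmatrix}X_1&X_2\\X_3&X_4\end{smallmatrix}\right)$ with $X_1\in\Mat{b}$. The block $X_4$ is invertible with probability at least $1/4$. Conditionally on this, $Y=X_1-X_2X_4^{-1}X_3$ is uniform, and $\rank(X+B)=m-b+\rank(Y+B)$ for $B\in\cB$. If $Y$ is admissible, it follows that
\[ D(X)=\kappa\big(1-q^{m-c-n}z(Y)\big).\]
So there are two events, each of probability at least $\eta/4$, such that every value of $D$ on the first exceeds every value on the second by at least $\delta q^{m-c-n}$. Throughout one of them $|D-1|\ge\frac12\delta q^{m-c-n}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:one}}
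Take $b=2$ and let $\cB$ be the space of scalar matrices. Then $z(Y)$ is the number of distinct eigenvalues of $Y$ in $\FF_q$. There are $\binom q2(q^2-q)$ matrices with irreducible characteristic polynomial, and $\binom q2(q^2+q)$ with two distinct eigenvalues in $\FF_q$. All of them are admissible. Apply Lemma~\ref{lem:lower} with $c=1$, $z_0=0$, $\delta=2$ and $\eta=1/8$.

\subsection{Proof of Proposition~\ref{prop:two}}
For bounded $q$ the claim follows from monotonicity and Proposition~\ref{prop:one}, applied with $m-1$ in place of $m$. So we may assume that $q$ exceeds a large absolute constant.

Take $b=3$ and let $\cB$ be spanned by the identity and $E_{1,2}+E_{2,3}$. Then $z(Y)$ counts the solutions $(s,t)\in\FF_q^2$ of
\begin{equation}\label{eq:cubic}
\det\begin{pmatrix}y_{11}+s&y_{12}+t&y_{13}\\y_{21}&y_{22}+s&y_{23}+t\\y_{31}&y_{32}&y_{33}+s\end{pmatrix}=0.
\end{equation}
Fix the last two rows of $Y$ with $y_{31}\ne0$, and let the first row be uniform. The determinant is $s^3+y_{31}t^2$ plus a linear combination of $st,s^2,s,t,1$. After substituting $(-y_{31}s,y_{31}t)$ for $(s,t)$ and dividing by $y_{31}^3$, equation \eqref{eq:cubic} is in Weierstrass form. Therefore
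\begin{equation}\label{eq:hasse}
|z(Y)-q|\le2\sqrt q.
\end{equation}
For a smooth curve this is Hasse's theorem \cite[Theorem~V.1.1]{Silverman}. A singular Weierstrass equation has $q-1$, $q$ or $q+1$ affine solutions \cite[Proposition~III.2.5 and Exercise~3.5]{Silverman}.

We next show that deviations of order $\sqrt q$ occur in both directions. Let $v(s,t)\in\FF_q^3$ be the vector of cofactors of the first row in \eqref{eq:cubic}. It does not depend on the first row of $Y$, and it is orthogonal to the other two rows in \eqref{eq:cubic}. Its last coordinate is $y_{21}y_{32}-y_{31}(y_{22}+s)$, which vanishes for a single value $s=s_0$. For $s\ne s_0$ the point $[v(s,t)]$ determines $s$, by orthogonality to the third row, and then $t$, by orthogonality to the second. So the $q(q-1)$ vectors $v(s,t)$ with $s\ne s_0$ are pairwise linearly independent. The corresponding events \eqref{eq:cubic} are thus pairwise independent, each of probability $1/q$.

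Let $z'$ be the number of these events that occur, and put $w=z'-(q-1)$. Then
\[ \EE w=0,\qquad\EE w^2=(q-1)^2/q\ge q/4.\]
At most two solutions have $s=s_0$, so $0\le z(Y)-z'\le2$. By \eqref{eq:hasse}, $|w|\le3\sqrt q$. Hence $\EE|w|\ge\sqrt q/12$, and the positive and negative parts of $w$ both have mean at least $\sqrt q/24$. Using $|w|\le3\sqrt q$ again, we get
\[ \PP(w\ge\sqrt q/48)\ge\frac1{144},\qquad\PP(w\le-\sqrt q/48)\ge\frac1{144}.\]

Finally, let all of $Y$ be uniform. We have $y_{31}\ne0$ with probability $1-1/q$. At most $2q^5$ matrices in $\Mat{3}$ have rank at most $1$, so by a union bound over $\cB$, the matrix $Y$ fails to be admissible with probability at most $2q^{-2}$. For large $q$, Lemma~\ref{lem:lower} therefore applies with
\[ c=2,\qquad z_0=q+1-\frac{\sqrt q}{48},\qquad\delta=\frac{\sqrt q}{24}-2\gg\sqrt q,\qquad\eta=\frac{1-q^{-1}}{144}-\frac2{q^2}\gg1.\]
This gives $A_{n,m^2-2,q}\gg q^{m-\frac32-n}$.

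\begin{thebibliography}{99}
\bibitem{Atkinson} M.~D. Atkinson. Primitive spaces of matrices of bounded rank. II. \emph{J. Austral. Math. Soc. Ser. A}, 34:306--315, 1983.
\bibitem{CM} S.~Chatterjee and E.~Meckes. Multivariate normal approximation using exchangeable pairs. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 4:257--283, 2008.
\bibitem{dSP} C.~de~Seguins~Pazzis. Primitive spaces of matrices with upper rank two over the field with two elements. \emph{Linear Multilinear Algebra}, 64:1321--1353, 2016.
\bibitem{Gor} O.~Gorodetsky. Statistics of entries of matrices from the general linear group over a finite field. arXiv:2610.29305, 2026.
\bibitem{Hirschfeld} J.~W.~P. Hirschfeld. \emph{Projective geometries over finite fields}. Oxford University Press, second edition, 1998.
\bibitem{Hodges} J.~H. Hodges. Representations by bilinear forms in a finite field. \emph{Duke Math. J.}, 22:497--509, 1955.
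\bibitem{ILL} R.~Impagliazzo, L.~A. Levin, and M.~Luby. Pseudo-random generation from one-way functions. In \emph{Proc. 21st ACM Symposium on Theory of Computing}, pages 12--24, 1989.
\bibitem{JiangMa} T.~Jiang and Y.~Ma. Distances between random orthogonal matrices and independent normals. \emph{Trans. Amer. Math. Soc.}, 372:1509--1553, 2019.
\bibitem{LiHu} Y.~Li and S.~Hu. Gauss sums over some matrix groups. \emph{J. Number Theory}, 132:2967--2976, 2012.
\bibitem{LSWW} Y.~Li, X.~Sun, C.~Wang, and D.~P. Woodruff. On the communication complexity of linear algebraic problems in the message passing model. arXiv:1407.4755, 2014.
\bibitem{Schaathun} H.~G. Schaathun. The weight hierarchy of product codes. \emph{IEEE Trans. Inform. Theory}, 46:2648--2651, 2000.
\bibitem{SS} A.~A. Sherstov and A.~A. Storozhenko. The communication complexity of approximating matrix rank. arXiv:2410.20094, 2024.
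\bibitem{Silverman} J.~H. Silverman. \emph{The arithmetic of elliptic curves}. Springer, second edition, 2009.
\bibitem{Stewart} K.~Stewart. Total variation approximation of random orthogonal matrices by Gaussian matrices. \emph{J. Theoret. Probab.}, 33:1111--1143, 2020.
\end{thebibliography}
\end{document}
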